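\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exact sum rules for modulational instability in multimode fibers: the gain--bandwidth limit of multimode parametric amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gains of intermodal modulational instability (IM-MI) in a fiber with $N$ pumped modes follow from an eigenvalue problem that is usually solved numerically or approximated pair by pair. We show that the full problem obeys exact sum rules for every $N$. They hold when the modes have group velocity dispersions of one sign and some detuning separates the conventional gain bands from the secondary ones created by third-order dispersion (TOD). If the modes share the same TOD, no restriction on pump power or group velocities is needed, and the rules give a sharp gain--bandwidth limit. At fixed total power, no number of modes can raise the first moment of the gain spectrum above four times its single-mode value. In anomalous dispersion, above an explicit walk-off threshold, the gain area on a logarithmic frequency axis is exactly independent of cross-phase modulation. For arbitrary dispersion and modal losses we prove a further bound whose constant does not depend on $N$.
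\end{abstract}

\maketitle

\section{Introduction}

Space division multiplexing \cite{Richardson} calls for amplifiers that act on many modes over a wide band. Parametric amplification is an attractive candidate, because each pair of pumped modes can supply a phase-matched band of its own \cite{Stolen,Seve}.

Guasoni \cite{Guasoni} reduced intermodal modulational instability (IM-MI) with any number of modes to the eigenvalue problem of a matrix $M$. He also gave analytical gain estimates, obtained by isolating one pair of modes at large walk-off, and showed that third-order dispersion (TOD) creates secondary bands. He argued that the useful bandwidth grows with the number of modes, and he left open the scalability of the scheme and the optimization of the pump.

Since then IM-MI has been observed in graded-index and step-index fibers and interpreted with two-mode models \cite{Dupiol,Mondal}. Random fiber fluctuations \cite{Guasoni17} and self-imaging \cite{Lopez} have been analyzed, and a single intermodal band has been widened by group velocity matching \cite{Demas}. Optimal multimode excitations are known for the suppression of Brillouin and thermal instabilities \cite{Wisal}. Exact results on the MI spectrum are available for the integrable Manakov system \cite{Ling,Adriazola}, in which all modes have the same dispersion and nonlinear coefficients. For the general $N$-mode matrix, we know of no exact formula for the integrated gain and of no proven gain--bandwidth limit.

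Here we derive both. The method belongs to the tradition of Bode's integrals \cite{Bode} and of the trace formulas for Schr\"odinger and Dirac operators \cite{ZF,Thouless,LW,Korotyaev}. When the modes differ only in group velocity and nonlinear coefficients, our first two rules are constant-coefficient counterparts of the matrix Schr\"odinger trace formulas. The new step is to find the analytic structure behind such formulas in the non-Hermitian matrix $M$, with mode-dependent dispersion up to third order.

Section~\ref{s:theory} states the sum rules. Section~\ref{s:limit} derives the gain--bandwidth limit, and Section~\ref{s:insight} compares it with the bimodal model. Sections~\ref{s:tod}, \ref{s:pump} and \ref{s:loss} treat TOD, the pump distribution, and losses with arbitrary dispersion. Section~\ref{s:valid} discusses the assumptions and Section~\ref{s:end} concludes. The longer proofs are in three Appendices.

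\section{General theory}\label{s:theory}

We use the model of Ref.~\cite{Guasoni}. A continuous, undepleted pump of total power $P$ carries the power $P_n$ in mode $n$, where $n$ labels both spatial profile and polarization. Unpumped modes decouple and have no gain, so we keep only the $N$ modes with $P_n>0$. The nonlinearity enters through the real symmetric matrix
\begin{equation}
G_{nm}=\Gamma_{nm}\sqrt{P_nP_m},
\end{equation}
where $\Gamma_{nn}>0$ and $\Gamma_{nm}$ are the self- and cross-phase modulation coefficients. In the notation of Ref.~\cite{Guasoni}, they are the overlaps $C_{nm}$ multiplied by $b_S$, $b_X$, $b_\parallel$ or $b_\perp$. We write $\rho=\|G\|$ for the spectral norm.

At the detuning $\Omega$, the signal and conjugate idler amplitudes obey $\partial_z{\bf v}=iM{\bf v}$, with
\begin{equation}
M(\Omega)=\begin{pmatrix}k(\Omega)+G&G\\-G&-k(-\Omega)-G\end{pmatrix},\qquad
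k_n(\Omega)=\frac{\Omega}{v_n}+\frac{\beta_{2n}\Omega^2}{2}+\frac{\beta_{3n}\Omega^3}{6},
\label{M}
\end{equation}
and $k=\diag(k_n)$. Here $v_n$, $\beta_{2n}$ and $\beta_{3n}$ are the group velocity, the group velocity dispersion (GVD) and the TOD. The linear phase mismatch between signal $n$ and idler $m$ is
\begin{equation}
\kappa_{nm}(\Omega)=k_n(\Omega)+k_m(-\Omega).
\end{equation}
Each eigenvalue $\lambda_j$ of $M$ with negative imaginary part gives a gain $g_j=-\Im\lambda_j$. Since $M$ is real, the total gain is
\begin{equation}
g_T(\Omega)=\sum_j g_j=\frac12\sum_{j=1}^{2N}|\Im\lambda_j| .
\end{equation}
An upper bound on $g_T$ also bounds the dominant gain of every mode.

Our hypothesis is that, for some sign $\sigma=\pm1$ and some detuning $\Omega_0>0$,
\begin{equation}
\kappa_0\equiv\min_{n,m}\sigma\kappa_{nm}(\Omega_0)>4\rho .
\label{gap}
\end{equation}
We call this the gap condition. Since $\kappa_{nn}=\beta_{2n}\Omega^2$, it requires all modes to be normal ($\sigma=1$) or all anomalous ($\sigma=-1$). It also places $\Omega_0$ above the conventional phase-matching point of each pair and below its secondary one. There is no gain at a detuning that satisfies Eq.~(\ref{gap}) (Appendix 1).

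The sum rules contain one auxiliary function. For real $c$ and $y\ge0$ let
\begin{equation}
Q(c,y)=\diag\left[\frac{(c-v_n^{-1}+\beta_{3n}y^2/6)^2}{|\beta_{2n}|}+\frac{|\beta_{2n}|y^2}{4}\right]-\sigma G,\qquad
\ell(y)=\int_{-\infty}^{\infty}n_-\big(Q(c,y)\big)\,dc ,
\label{Q}
\end{equation}
where $n_-$ counts negative eigenvalues. The function $\ell$ is nonnegative, bounded, and zero for large $y$.

Set $\epsilon(\Omega)=\sgn(\Omega_0-\Omega)$. Our main result, proved in Appendix 1, is that Eq.~(\ref{gap}) implies the exact identities
\begin{align}
\int_0^\infty \epsilon\, g_T\,\frac{d\Omega}{\Omega}&=-\frac{\sigma\pi}{2}\tr G+\frac12\int_0^\infty\ell\,dy,\label{R1}\\
\int_0^\infty \epsilon\, g_T\,\Omega\,d\Omega&=\pi\!\!\sum_{n,m:\ \beta_{3n}=\beta_{3m}}\!\!\frac{G_{nm}^2}{|\beta_{2n}+\beta_{2m}|}-\frac12\int_0^\infty y^2\ell\,dy,\label{R2}\\
\int_0^\infty \frac{g_T\,\Omega\,d\Omega}{|\Omega_0^2-\Omega^2|}&=\frac{\pi}{2}E-\frac12\int_0^\infty\frac{y^2\ell\,dy}{\Omega_0^2+y^2}.\label{R3}
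\end{align}
Sums over $n,m$ run over ordered pairs and include $n=m$ unless stated otherwise. The number $E$ is $\sigma\tr[k(\Omega_0)+G]$ minus the sum of the $N$ largest eigenvalues of $\sigma M(\Omega_0)$. It satisfies
\begin{equation}
|E-E_2|\le\frac{\delta}{1-\delta}E_2,\qquad
E_2=\sum_{n,m}\frac{G_{nm}^2}{|\kappa_{nm}(\Omega_0)|},\qquad \delta=\frac{3\rho}{\kappa_0}.
\label{E}
\end{equation}
On either side of $\Omega_0$ the gain bands may overlap in any way, and all the modes that are not phase matched are retained.

\section{The gain--bandwidth limit}\label{s:limit}

Suppose that the GVDs have a common sign $\sigma$ and that all modes have the same TOD, which may be zero. Then Eq.~(\ref{gap}) holds for every sufficiently large $\Omega_0$, whatever the pump power and the group velocities. Hence $\epsilon=1$ wherever there is gain, and Eqs.~(\ref{R1},\ref{R2}) evaluate the moments
\begin{equation}
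I_{-1}=\int_0^\infty g_T\,\frac{d\Omega}{\Omega},\qquad I_1=\int_0^\infty g_T\,\Omega\,d\Omega .
\end{equation}

The first moment obeys (Appendix 2)
\begin{equation}
I_1\le A\equiv\pi\sum_{n\ne m}\frac{G_{nm}^2}{|\beta_{2n}+\beta_{2m}|}+\frac{1-\sigma}{2}\sum_n\frac{\pi G_{nn}^2}{2|\beta_{2n}|}.
\label{A}
\end{equation}
This bound is sharp: for every $G$ and every set of GVDs of one sign, $A$ is the supremum of $I_1$ over the group velocities. In particular, if $K$ gains are at least $g_0$ throughout a band of positive detunings with width $B$ and center $\Omega_c$, then
\begin{equation}
K\,g_0\,B\,\Omega_c\le A .
\label{GB}
\end{equation}

In anomalous dispersion the remainder $\ell$ vanishes if and only if $Q(c,0)\ge0$ for all $c$. In that case
\begin{equation}
I_{-1}=\frac{\pi}{2}\sum_n\Gamma_{nn}P_n,\qquad
I_1=\pi\sum_{n,m}\frac{\Gamma_{nm}^2P_nP_m}{|\beta_{2n}+\beta_{2m}|}.
\label{exact}
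\end{equation}
If $G$ is positive semidefinite, Eq.~(\ref{exact}) holds for all group velocities. For any $G$, it holds as soon as the smallest walk-off $\Delta=\min_{n\ne m}|v_n^{-1}-v_m^{-1}|$ satisfies
\begin{equation}
\frac{\Delta^2}{4\max_n|\beta_{2n}|}\ge\rho+\max_n\sum_{m\ne n}\frac{\Gamma_{nm}^2P_m}{\Gamma_{nn}}.
\label{walk}
\end{equation}

For either sign of dispersion and all group velocities, the logarithmic area obeys
\begin{equation}
-\frac{\sigma\pi}{2}\tr G\le I_{-1}\le\frac{\pi}{2}\tr|G|+\pi(r-1)\tr(\sigma G)_+,\qquad
r=\left(\frac{\max_n|\beta_{2n}|}{\min_n|\beta_{2n}|}\right)^{1/2}.
\label{log}
\end{equation}
Here $X_\pm\ge0$ denote the positive and negative parts of a Hermitian matrix $X$, and $|X|=X_++X_-$. For equal GVDs the upper bound is $(\pi/2)\tr|G|$. As a constant valid for all $N$, the factor $\pi/2$ is optimal in both dispersion regimes. The unweighted gain area is at most $(I_{-1}I_1)^{1/2}$ by the Cauchy--Schwarz inequality.

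\section{Physical meaning of the sum rules}\label{s:insight}

In the bimodal model of Ref.~\cite{Guasoni}, a pair with walk-off $D_v=v_n^{-1}-v_m^{-1}$ and common TOD produces a semi-elliptical band. Its area is $\pi G_{nm}^2/|D_v|$ and its center lies near $2|D_v|/|\beta_{2n}+\beta_{2m}|$. The product of these two numbers is the contribution of $(n,m)$ and $(m,n)$ to $A$. The last term of $A$ is the first moment of the scalar MI bands.

That estimate assumes isolated bands and large walk-off. Equation~(\ref{A}) shows that it is a rigorous ceiling for the full problem, at any power and with any amount of band overlap. Under the conditions of Eq.~(\ref{exact}), all corrections to it cancel.

The first formula of Eq.~(\ref{exact}) describes an effect that the bimodal estimates miss. Its right-hand side is the logarithmic area that the $N$ scalar bands would have without cross-phase modulation. The area of the intermodal bands is therefore taken, exactly, from the rest of the spectrum. Moreover, by Eq.~(\ref{log}), no choice of cross-phase modulation or walk-off can bring an anomalous fiber below this value.

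A solvable case provides a check. In normalized units, take $N=2$, $\beta_{2n}=-2$, $\beta_{3n}=0$, $G_{nm}=1/2$, and $v_n^{-1}=\pm1/2$ in the mean frame. The eigenvalues satisfy $\lambda^2=\Omega^2[(\Omega\pm1/2)^2-1]$, so two gains coexist for $0<\Omega<1/2$. Direct integration gives
\begin{equation}
I_{-1}=\int_{-1}^1\sqrt{1-x^2}\,dx=\frac{\pi}{2},\qquad
I_1=\int_{-1}^1\left(x+\tfrac12\right)^2\sqrt{1-x^2}\,dx=\frac{\pi}{4},
\end{equation}
in agreement with Eq.~(\ref{exact}).

\section{Impact of third-order dispersion: balance between conventional and secondary bands}\label{s:tod}

When the TODs differ, the secondary bands enter Eqs.~(\ref{R1},\ref{R2}) with a minus sign. If all the $\beta_{3n}$ are distinct, only the diagonal terms survive in the sum of Eq.~(\ref{R2}). For example, in anomalous dispersion with $G\ge0$ we have $\ell=0$, and the gap condition gives
\begin{equation}
\int_{\Omega_0}^\infty g_T\,\Omega\,d\Omega=\int_0^{\Omega_0}g_T\,\Omega\,d\Omega-\sum_n\frac{\pi G_{nn}^2}{2|\beta_{2n}|}.
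\end{equation}
The conventional spectrum thus fixes the first moment of the secondary spectrum exactly.

Equation~(\ref{R3}) has a positive weight, so it extends the gain--bandwidth limit to mode-dependent TOD. Together with Eq.~(\ref{E}), it gives, for any $G$ that satisfies the gap condition,
\begin{equation}
\int_0^\infty\frac{g_T\,\Omega\,d\Omega}{|1-\Omega^2/\Omega_0^2|}\le\frac{\pi\Omega_0^2}{2(1-\delta)}\sum_{n,m}\frac{G_{nm}^2}{|\kappa_{nm}(\Omega_0)|}.
\label{TOD}
\end{equation}
The right-hand side also bounds $\int_0^{\Omega_0}g_T\,\Omega\,d\Omega$. When $\ell=0$, the left-hand side is at least $1-2\delta$ times the right-hand side.

The gap condition can hold with a wide margin. Take the fiber tabulated in Ref.~\cite{Guasoni}, with 1~kW in each of its two normal modes, LP$_{01}$ and LP$_{11}$. The walk-off and TOD terms of the mismatch cancel at $\Omega_0\approx405$~rad/ps. There $\kappa_0\approx3.6\times10^3$~m$^{-1}$, while $\rho\approx23$~m$^{-1}$, so $\delta\approx0.02$.

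\section{Impact of the pump distribution and of the number of modes}\label{s:pump}

We return to the setting of Section~\ref{s:limit}. Since $A$ is a quadratic form in the powers $P_n$, optimizing $I_1$ over the pump and the group velocities reduces exactly to maximizing this form on the simplex $P_n\ge0$, $\sum_nP_n=P$. For two normal modes the optimum is the equal split. For two anomalous modes put $\mu_{nm}=\Gamma_{nm}^2/|\beta_{2n}+\beta_{2m}|$. If $\mu_{12}>\max(\mu_{11},\mu_{22})$, the optimum is
\begin{equation}
\frac{P_1}{P}=\frac{\mu_{12}-\mu_{22}}{2\mu_{12}-\mu_{11}-\mu_{22}} .
\end{equation}
Otherwise it is optimal to pump a single mode.

We can now settle the scaling with $N$. The overlaps satisfy $C_{nm}^2\le C_{nn}C_{mm}$, so $\Gamma_{nm}^2\le\chi^2\Gamma_{nn}\Gamma_{mm}$. With the coefficients of Ref.~\cite{Guasoni}, $\chi=2$ for isotropic and highly birefringent fibers, and $\chi=3/2$ for telecommunication fibers. Let
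\begin{equation}
A_1=\max_n\frac{\pi\Gamma_{nn}^2P^2}{2|\beta_{2n}|}
\end{equation}
be the first moment of scalar MI when the whole pump is in the best single mode, taken with anomalous GVD of the same magnitude. Then
\begin{equation}
\frac{I_1}{A_1}\le
\begin{cases}
\chi^2-(\chi^2-1)/N&\text{in anomalous dispersion},\\
\chi^2(1-1/N)&\text{in normal dispersion}.
\end{cases}
\label{scal}
\end{equation}

To prove this, put $x_n=\Gamma_{nn}P_n|\beta_{2n}|^{-1/2}$. Since $|\beta_{2n}+\beta_{2m}|\ge2|\beta_{2n}\beta_{2m}|^{1/2}$, Eq.~(\ref{A}) gives
\begin{equation}
I_1\le\frac{\pi}{2}\Big[\chi^2\sum_{n\ne m}x_nx_m+\frac{1-\sigma}{2}\sum_nx_n^2\Big].
\end{equation}
Equation~(\ref{scal}) follows from $\sum_{n\ne m}x_nx_m\le(1-1/N)(\sum_nx_n)^2$ and $(\pi/2)(\sum_nx_n)^2\le A_1$.

Within the model these constants are optimal for each $N$. They are reached, or approached, at large walk-off with equal powers, equal GVDs, equal $\Gamma_{nn}$, and $\Gamma_{nm}=\chi\Gamma_{nn}$ for $n\ne m$. Although the number of mode pairs grows as $N^2$, the product in Eq.~(\ref{GB}) therefore stays below $4A_1$, and below $9A_1/4$ in telecommunication fibers.

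The growth with $N$ also saturates when the TOD depends on the mode. With $\Gamma_{\max}=\max|\Gamma_{nm}|$ we have $\sum_{n,m}G_{nm}^2\le(\Gamma_{\max}P)^2$, so the sum in Eq.~(\ref{TOD}) is at most $(\Gamma_{\max}P)^2/\kappa_0$.

\section{Impact of losses and of arbitrary dispersion}\label{s:loss}

We now drop the gap condition and allow any real functions $k_n(\Omega)$. We also include modal losses $\alpha_n\ge0$, which add $i\alpha_n$ to the diagonal of $M$ for both signal and idler. This covers the local matrix of a lossy fiber and the averaged matrix used in Ref.~\cite{Guasoni}.

In Appendix 3 we prove that, at every detuning and for any $\bar\rho\ge\|G\|$,
\begin{equation}
\sum_j g_j^2\le20\sum_{n,m}\frac{G_{nm}^2}{1+[\kappa_{nm}(\Omega)/4\bar\rho]^2}.
\label{univ}
\end{equation}
We may choose $\bar\rho=\Gamma_{\max}P$. Suppose that $K$ gains are at least $g_0$ on a set of total width $B$ inside a spectral window $\mathcal I$. Integrating Eq.~(\ref{univ}) gives
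\begin{equation}
K\,g_0^2\,B\le20\,(\Gamma_{\max}P)^2\,\max_{n,m}\int_{\mathcal I}\frac{d\Omega}{1+[\kappa_{nm}(\Omega)/4\Gamma_{\max}P]^2}.
\label{univ2}
\end{equation}
The integral is the phase-matching bandwidth of a single pair at the full pump power. Hence, at a gain equal to a fixed fraction of $\Gamma_{\max}P$, the whole fiber offers at most a fixed multiple of the bandwidth of its best pair, however many modes it guides.

\section{Limits of validity}\label{s:valid}

Our results concern the eigenvalues of Eq.~(\ref{M}), that is, exponential growth rates. They inherit the assumptions behind that matrix: an undepleted pump, no Raman response, no polarization or spatial mode dispersion, and neglect of the rapidly oscillating mixing terms. The sum rules also assume that $G$ does not depend on frequency and that the cubic dispersion law holds over the whole gain spectrum. Equation~(\ref{univ}) needs neither of these last two assumptions.

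Some restriction on the dispersion is unavoidable in the sum rules. Take two modes with equal $v_n$ and $\beta_{3n}$, opposite nonzero GVDs, and $G_{12}>(G_{11}+G_{22})/2$. Then $\kappa_{12}\equiv0$, and as $\Omega\to\infty$ a gain tends to $[G_{12}^2-(G_{11}+G_{22})^2/4]^{1/2}$. Both $I_{-1}$ and $I_1$ diverge.

We have no exact rule for GVDs of mixed sign, as in the four-mode example of Ref.~\cite{Guasoni}, or when a conventional and a secondary band merge, as under the group velocity matching of Ref.~\cite{Demas}. In those cases only Eqs.~(\ref{univ},\ref{univ2}) apply, and we do not claim that their constant is optimal.

\section{Conclusions and perspectives}\label{s:end}

We have obtained the following results for the full $N$-mode IM-MI problem.

{\it Exact sum rules.} Under the gap condition, three weighted integrals of the total gain are given by Eqs.~(\ref{R1})--(\ref{R3}), with mode-dependent group velocity, GVD and TOD.

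{\it Gain--bandwidth limit.} For common TOD and GVDs of one sign, Eq.~(\ref{A}) is a sharp limit at every pump power. It turns the optimization of the first moment into a quadratic program.

{\it Scalability.} In the same setting and at fixed total power, additional modes improve the limit by less than a factor of four. A bound independent of $N$ persists for arbitrary dispersion and losses.

{\it Perspectives.} Open problems are the best constant in Eq.~(\ref{univ}) and the extension of the sum rules to fibers that vary along their length.

\section*{Appendix 1}
\renewcommand{\theequation}{A1-\arabic{equation}}\setcounter{equation}{0}

This Appendix proves Eqs.~(\ref{R1})--(\ref{E}). We construct an analytic function of $s=\Omega^2$ whose imaginary part on the positive axis is $\epsilon g_T$, and apply Cauchy's formula to it.

{\it Step 1: reduction to a symmetric pencil.} Put
\[
W=\sigma G,\qquad D=\diag(|\beta_{2n}|/2),\qquad V(s)=\sigma\diag(v_n^{-1}+s\beta_{3n}/6),
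\]
and let $a=\sigma k(\Omega)=\Omega V+sD$ and $b=-\sigma k(-\Omega)=\Omega V-sD$. Introduce the block matrices
\begin{equation}
T(s)=\begin{pmatrix}V&D\\sD+2W&V\end{pmatrix},\quad
U=\begin{pmatrix}1&1\\\Omega&-\Omega\end{pmatrix},\quad
\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Multiplication gives $U\sigma M=\Omega TU$ and $U^T\Sigma U=2\Omega J$. The eigenvalues of $\sigma M$ are therefore $\Omega c_j$, where the $c_j(s)$ are the eigenvalues of $T(s)$. The matrix
\begin{equation}
F(c,s)=\Sigma\,(T-c)=\begin{pmatrix}sD+2W&V-c\\V-c&D\end{pmatrix}
\end{equation}
is affine in $(c,s)$ with real symmetric coefficients, and $U^TFU=2J(\sigma M-\Omega c)$.

At $\Omega_0$ we have $a_n-b_m=\sigma\kappa_{nm}\ge\kappa_0$. Let $\lambda_0$ be the midpoint between $\max_m b_m$ and $\min_n a_n$. Then
\begin{equation}
J(\sigma M-\lambda_0)=\begin{pmatrix}a-\lambda_0&0\\0&\lambda_0-b\end{pmatrix}+\begin{pmatrix}W&W\\W&W\end{pmatrix}\ge\frac{\kappa_0}{2}-2\rho>0 .
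\label{pos}
\end{equation}
Thus $F_0=F(c_0,s_0)$ is positive definite, where $s_0=\Omega_0^2$ and $c_0=\lambda_0/\Omega_0$. The matrix $T(s_0)-c_0=\Sigma F_0$ is similar to $F_0^{1/2}\Sigma F_0^{1/2}$. By the law of inertia, the $c_j(s_0)$ are real and $N$ of them lie on each side of $c_0$. Since Eq.~(\ref{gap}) is an open condition, $g_T=0$ near $\Omega_0$.

{\it Step 2: an analytic sum of eigenvalues.} Let $w=1/(s_0-s)$, which maps the upper half plane onto itself, and let $\tau=w(c-c_0)$. Then
\begin{equation}
wF=F_0^{1/2}\,[w-Y(\tau)]\,F_0^{1/2},\qquad Y(\tau)=F_0^{-1/2}(\partial_sF+\tau\Sigma)F_0^{-1/2}.
\label{Y}
\end{equation}
For real $\tau$ the eigenvalues $e_l(\tau)$ of $Y$ are real. Hence, for $\Im s>0$, none of the $2N$ roots $\tau_j=w(c_j-c_0)$ of $\det[w-Y(\tau)]$ is real, and the number of roots with $\Im\tau_j>0$ is constant. For $s=s_0+ih$ with small $h>0$ we have $w=i/h$, so these are the $N$ roots that start from $c_j(s_0)>c_0$.

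Let $S(s)$ be the sum of the $c_j$ with $\Im\tau_j>0$. This group of eigenvalues never meets the other group, so $S$ is analytic for $\Im s>0$. It also continues analytically to a neighborhood of $s_0$, where it is the sum of the $c_j$ with $\Re c_j>c_0$. Writing $\varepsilon_j=\sgn\Im\tau_j$ and using $\sum_jc_j=2\tr V$ and $\sum_j\varepsilon_j=0$, we get
\begin{equation}
S-\tr V=\frac{s_0-s}{2}\sum_j\varepsilon_j\tau_j .
\label{S}
\end{equation}
With $\sqrt s$ in the first quadrant, define
\begin{equation}
f(s)=\sqrt s\,[S(s)-\tr V(s)]-s\tr D-\tr W .
\end{equation}

{\it Step 3: boundary values.} Let $s$ tend to a real point $t\ne s_0$ from the upper half plane. The imaginary part of $\sum_j\varepsilon_j\tau_j$ is $\sum_j|\Im\tau_j|$, which is continuous. Equation~(\ref{S}) will therefore give
\begin{equation}
\Im(S-\tr V)\to\tfrac12\sgn(s_0-t)\sum_j|\Im c_j(t)| .
\label{ImS}
\end{equation}

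For the real part, note that for real $\tau$ and $\Im w>0$
\begin{equation}
\sum_l\arg[w-e_l(\tau)]-N\pi=\sum_j\arg(\tau-\tau_j),
\label{arg}
\end{equation}
with principal arguments. Indeed, up to constants, both sides are continuous determinations of $\arg\det[w-Y(\tau)]$. Both also tend to zero as $\tau\to+\infty$, because $N$ of the $e_l$ tend to $+\infty$ and $N$ to $-\infty$.

Uniformly for bounded nonreal $z$,
\[
\int_{-L}^L\arg(\tau-z)\,d\tau=-\pi\sgn(\Im z)\,(L+\Re z)+O(1/L).
\]
Integrating Eq.~(\ref{arg}) thus yields
\begin{equation}
\Re\sum_j\varepsilon_j\tau_j=\int_{-L}^L\Big\{N-\frac1\pi\sum_l\arg[w-e_l(\tau)]\Big\}d\tau+O(1/L).
\end{equation}
Let first $s\to t$, using dominated convergence, and then $L\to\infty$. The limit exists and equals $\int[N-n_-(w-Y(\tau))]\,d\tau$, where the integrand vanishes for large $|\tau|$. Hence $f$ is continuous on the closed upper half plane.

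For $t=-y^2<0$ we have $w>0$, so $n_-(w-Y)=n_-(F)$ by Eq.~(\ref{Y}). The Schur complement of the positive block $D$ in $F$ is
\[
tD+2W-(V-c)^2D^{-1}=-2Q(\sigma c,y).
\]
Therefore $N-n_-(F)=n_-(Q(\sigma c,y))$ for all but finitely many $c$. Since $dc=(s_0-t)\,d\tau$, Eq.~(\ref{S}) gives $\Re(S-\tr V)\to\ell(y)/2$. Combining this with Eq.~(\ref{ImS}), we find
\begin{equation}
\Im f(\Omega^2)=\epsilon(\Omega)\,g_T(\Omega),\qquad \Im f(-y^2)=\tfrac12\,y\,\ell(y).
\label{bv}
\end{equation}
Since $S$ is bounded near the origin, we also have $f(s)=-\tr W+O(|s|^{1/2})$ there.

{\it Step 4: behavior at infinity.} The subspace of vectors $(u,Zu)$ is invariant under $\sigma M$ exactly when
\begin{equation}
\sigma\kappa_{nm}Z_{mn}=(Za-bZ)_{mn}=-(W+WZ+ZW+ZWZ)_{mn}.
\label{ric}
\end{equation}
On this subspace $\sigma M$ acts as $a+W+WZ$.

Each $\kappa_{nm}$ is a polynomial of degree two or three, because $\beta_{2n}+\beta_{2m}\ne0$. For large complex $\Omega$, the contraction principle therefore gives a unique small solution $Z=O(\Omega^{-2})$. It is analytic in $\Omega$ and real for real $\Omega$. The change $\Omega\to-\Omega$ sends $(a,b)$ to $(-b,-a)$, so uniqueness implies $Z(-\Omega)=Z(\Omega)^T$. Thus $\tr WZ$ is a convergent power series in $1/s$ with real coefficients.

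Every eigenvalue of $a+W+WZ$ is $a_n+O(1)$ for some $n$. The corresponding root is $\tau=-\sigma\beta_{3n}/6-D_{nn}/\Omega+O(\Omega^{-2})$, which has positive imaginary part far out on the ray $\arg\Omega=\pi/4$. On that ray, therefore, $\Omega S=\tr(a+W+WZ)$, which means $f=\tr WZ$. By analytic continuation this holds for all large $s$ in the upper half plane.

It follows that $\Im f(t)=0$ for large real $|t|$. Moreover, Eq.~(\ref{ric}) gives $\tr WZ=-\sum_{n,m}G_{nm}^2/(\sigma\kappa_{nm})+O(\Omega^{-4})$, so
\begin{equation}
f(s)=-\frac2s\sum_{n,m:\ \beta_{3n}=\beta_{3m}}\frac{G_{nm}^2}{|\beta_{2n}+\beta_{2m}|}+O(s^{-2}).
\label{inf}
\end{equation}

{\it Step 5: the sum rules.} The function $f$ is analytic in the upper half plane, continuous up to the real axis, and $O(1/s)$ at infinity. Cauchy's formula and Eq.~(\ref{bv}) give
\begin{equation}
f(s)=\frac1\pi\int_{-\infty}^\infty\frac{\Im f(t)}{t-s}\,dt
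=\frac2\pi\int_0^\infty\frac{\epsilon\,g_T\,\Omega\,d\Omega}{\Omega^2-s}-\frac1\pi\int_0^\infty\frac{y^2\ell\,dy}{y^2+s}.
\end{equation}
Letting $s\to0$ along the imaginary axis gives Eq.~(\ref{R1}); dominated convergence applies because $\Im f(t)=O(|t|^{1/2})$. Comparing the $1/s$ term with Eq.~(\ref{inf}) gives Eq.~(\ref{R2}). Letting $s\to s_0$, where $f(s_0)=-E$ by Step 2, gives Eq.~(\ref{R3}).

{\it Step 6: the estimate of $E$.} At $\Omega_0$ the matrix $\sigma M$ is symmetric with respect to the positive form in Eq.~(\ref{pos}). In an eigenbasis that is orthonormal for this form, $J$ is diagonal with entries $1/(\lambda-\lambda_0)$, where $\lambda$ runs over the eigenvalues of $\sigma M$. Hence $J$ is positive definite on the span of the $N$ eigenvectors with $\lambda>\lambda_0$. This span is then a subspace $(u,Zu)$ with $Z$ real and $\|Z\|<1$. The matrix $Z$ solves Eq.~(\ref{ric}), and $E=-\tr WZ$.

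Let $\|\cdot\|_2$ be the Frobenius norm, let $\zeta^2=\sum_{n,m}|\kappa_{nm}|Z_{mn}^2$, and put $Z'=WZ+ZW+ZWZ$. Then
\[
\|Z\|_2\le\zeta/\sqrt{\kappa_0},\qquad \|Z'\|_2\le3\rho\|Z\|_2 .
\]
Multiplying Eq.~(\ref{ric}) by $Z_{mn}$ and summing gives $\zeta^2\le E+\delta\zeta^2$. The Cauchy--Schwarz inequality gives $E\le\zeta\sqrt{E_2}$, so $\zeta\le\sqrt{E_2}/(1-\delta)$. Multiplying Eq.~(\ref{ric}) by $W_{mn}/|\kappa_{nm}|$ and summing now gives
\[
|E-E_2|\le\sqrt{E_2/\kappa_0}\,\|Z'\|_2\le\delta\,\zeta\sqrt{E_2}\le\frac{\delta}{1-\delta}E_2 ,
\]
which is Eq.~(\ref{E}).

\section*{Appendix 2}
\renewcommand{\theequation}{A2-\arabic{equation}}\setcounter{equation}{0}

This Appendix proves the statements of Section~\ref{s:limit}. A common TOD only shifts $c$ in Eq.~(\ref{Q}), so we set it to zero. Write $u_n=v_n^{-1}$ and $\beta=\diag(|\beta_{2n}|)$. Then $n_-(Q(c,y))$ is the number of eigenvalues below $-y^2$ of
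\[
H(c)=4\beta^{-1/2}Q(c,0)\,\beta^{-1/2}.
\]
Consequently $\ell$ is nonincreasing, it vanishes identically if and only if $Q(c,0)\ge0$ for all $c$, and
\begin{equation}
\frac12\int_0^\infty y^2\ell\,dy=\frac16\int\tr H(c)_-^{3/2}\,dc .
\label{rem}
\end{equation}

{\it First moment.} For a convex function $\phi$ one has $\tr\phi(H)\ge\sum_n\phi(H_{nn})$. The remainder (\ref{rem}) is therefore at least
\begin{equation}
\frac16\sum_n\int(H_{nn})_-^{3/2}\,dc=\frac{1+\sigma}{2}\sum_n\frac{\pi G_{nn}^2}{2|\beta_{2n}|}.
\label{rem2}
\end{equation}
Inserting this in Eq.~(\ref{R2}) proves Eq.~(\ref{A}).

To prove sharpness, let $\Delta\to\infty$. The matrix $H(c)$ is bounded below uniformly, and it is positive unless $c$ lies within a fixed distance of some $u_n$. At fixed $c-u_n$, one eigenvalue tends to $H_{nn}$ and the others tend to $+\infty$. By dominated convergence, (\ref{rem}) tends to (\ref{rem2}), and so $I_1\to A$.

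{\it Vanishing remainder.} Let $\sigma=-1$. If $G\ge0$, then $Q\ge0$. Otherwise assume Eq.~(\ref{walk}) and call its left-hand side $\theta$. For each $c$ there is an index $n$ such that $|c-u_m|\ge\Delta/2$ for all $m\ne n$. Hence $Q(c,0)\ge G+\theta\Pi$, where $\Pi$ projects onto the modes $m\ne n$. The Schur complement of $G_{nn}>0$ in $G+\theta\Pi$ is at least $\theta-\rho-\sum_{m\ne n}G_{nm}^2/G_{nn}\ge0$. Thus $\ell=0$, and Eq.~(\ref{exact}) follows.

{\it Logarithmic area.} The lower bound in Eq.~(\ref{log}) follows from $\ell\ge0$. For the upper bound we adapt the monotonicity argument of Hundertmark, Lieb and Thomas \cite{HLT}, which was extended to matrices in Ref.~\cite{HLW}.

Let $\beta_0$ be the geometric mean of the largest and smallest $|\beta_{2n}|$, and let $q=\diag[(c-u_n)^2/\beta_0+\beta_0y^2/4]$. Then $Q\ge q/r-W_+$, with $W=\sigma G$. It follows that $n_-(Q)$ is at most the number of eigenvalues above $y$ of
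\begin{equation}
\Lambda_y(c)=r\,y\,W_+^{1/2}q^{-1}W_+^{1/2}=2\pi r\,W_+^{1/2}\diag\big[p_{\beta_0y/2}(c-u_n)\big]W_+^{1/2},
\end{equation}
where $p_h(x)=h/[\pi(x^2+h^2)]$ is the normalized Lorentzian. For $y,t>0$ define
\[
\Phi(y,t)=\int\tr[\Lambda_y(c)-t]_+\,dc\le2\pi r\tr W_+ .
\]
For $y'>y$, the function $\Lambda_{y'}$ is the convolution of $\Lambda_y$ with $p_{\beta_0(y'-y)/2}$. Since $X\mapsto\tr(X-t)_+$ is convex, $\Phi(y',t)\le\Phi(y,t)$. Therefore
\begin{equation}
\Phi(y,y)-\Phi(y',y')\ge\Phi(y',y)-\Phi(y',y')\ge(y'-y)\,\ell(y').
\end{equation}
Summing over the grid $y=h,2h,\dots$ gives
\[
\int_{2h}^\infty\ell\,dy\le h\sum_{j\ge2}\ell(jh)\le2\pi r\tr W_+ .
\]
Letting $h\to0$ and using Eq.~(\ref{R1}) proves Eq.~(\ref{log}).

For equal anomalous GVDs and $G\ge0$, the bound is attained. For equal normal GVDs $\beta_0$, take $G_{nm}=\gamma/N$ with $\gamma>0$, and space the $u_n$ evenly over $[-u,u]$. Then $Q$ has a negative eigenvalue exactly when
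\[
\frac{2\pi\gamma}{N}\sum_np_{\beta_0y/2}(c-u_n)>y .
\]
Use the area-preserving variables $c/u$ and $uy$, and let $N\to\infty$ and then $u\to\infty$. The inequality eventually holds at every point with $|c/u|<1$ and $0<uy<\pi\gamma$. Fatou's lemma and the upper bound give $\int\ell\,dy\to2\pi\gamma$. Hence $I_{-1}\to\pi\gamma/2=(\pi/2)\tr|G|$.

\section*{Appendix 3}
\renewcommand{\theequation}{A3-\arabic{equation}}\setcounter{equation}{0}

This Appendix proves Eq.~(\ref{univ}). Here $a=k(\Omega)$, $b=-k(-\Omega)$ and $\alpha=\diag(\alpha_n)$, and the diagonal blocks of $M$ are $a+i\alpha+G$ and $b+i\alpha-G$. Define
\begin{equation}
X=2i\int_0^\infty e^{-(4\bar\rho+\alpha+ia)t}\,G\,e^{-(\alpha-ib)t}\,dt,\qquad
X_{nm}=\frac{2G_{nm}}{\kappa_{nm}-i(4\bar\rho+\alpha_n+\alpha_m)}.
\end{equation}
The integral shows that $\|X\|\le1/2$, so
\[
\Theta=\begin{pmatrix}1&X\\X^\dagger&1\end{pmatrix}\ge\frac12 .
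\]
Block multiplication gives $(\Theta M-M^\dagger\Theta)/2i=\diag(\alpha,\alpha)+R$, where $R$ is Hermitian with blocks
\begin{equation}
R_{11}=\frac{GX^\dagger-XG}{2i},\qquad R_{22}=\frac{X^\dagger G-GX}{2i},\qquad R_{12}=-2\bar\rho X-\frac{XG+GX}{2i}.
\end{equation}
Each diagonal block has Frobenius norm at most $\bar\rho\|X\|_2$, and each off-diagonal block at most $3\bar\rho\|X\|_2$. Hence $\|R\|_2^2\le20\bar\rho^2\|X\|_2^2$.

Choose an orthonormal basis $\{\xi_j\}$ in which $\Theta^{1/2}M\Theta^{-1/2}$ is triangular. The diagonal entries are the eigenvalues $\lambda_j$. Since $\alpha\ge0$,
\[
\Im\lambda_j\ge\xi_j^\dagger\,\Theta^{-1/2}R\,\Theta^{-1/2}\xi_j .
\]
Squaring for the eigenvalues with $\Im\lambda_j<0$ and summing, we obtain
\begin{equation}
\sum_jg_j^2\le\|\Theta^{-1/2}R\,\Theta^{-1/2}\|_2^2\le80\bar\rho^2\|X\|_2^2\le320\bar\rho^2\sum_{n,m}\frac{G_{nm}^2}{\kappa_{nm}^2+16\bar\rho^2},
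\end{equation}
which is Eq.~(\ref{univ}).

\end{document}
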